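\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
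\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\git}{/\!\!/}

\title[A Mackey formula for coherent sheaves]{A Mackey formula for coherent sheaves on quasi-smooth stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Mackey formula for parabolic induction and restriction of ind-coherent sheaves on quasi-smooth derived stacks in characteristic zero. This solves a problem posed by Bu and Hennecart. Restriction after induction is filtered by relative positions, and each layer degenerates to an induction after a restriction, twisted by an explicit symmetric algebra that categorifies a ratio of Euler classes. On coherent objects the filtration is finite in each weight. We deduce the same formula for matrix factorizations, and a categorical form of Green's bialgebra identity for the Hall algebras of quivers, preprojective algebras, curves and surfaces.
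\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}\label{sec:main}
Let $k$ be an algebraically closed field of characteristic zero. Let $\cX$ be a derived algebraic stack over $k$ with affine diagonal which is \emph{quasi-smooth}: its tangent complex $T$ is perfect of Tor-amplitude $[-1,1]$. We assume one of the following.
\begin{enumerate}
\item[(a)] The classical truncation $\cX_\cl$ is of finite type and has a good moduli space and a norm on graded points. The norm is automatic when $\cX_\cl$ is the quotient of an algebraic space by $GL_N$.
\item[(b)] $\cX$ is the stack of all coherent sheaves on a smooth projective curve or surface.
\end{enumerate}
Case (a) includes representations of quivers and of preprojective algebras, semistable sheaves on surfaces, semistable Higgs bundles, and local systems on curves.

Put $\Theta=\A^1/\Gm$, $\Grad^n(\cX)=\Map(B\Gm^n,\cX)$ and $\Filt^n(\cX)=\Map(\Theta^n,\cX)$, and omit $n$ when $n=1$. Let $\cX_\lambda$ be a connected component of $\Grad(\cX)$, and let $\cX_\lambda^+$ be its preimage in $\Filt(\cX)$. Evaluation at $0$ and at $1$ gives a correspondence
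\[
\cX_\lambda\xleftarrow{\ q_\lambda\ }\cX_\lambda^+\xrightarrow{\ p_\lambda\ }\cX,
\]
which for $\cX=BG$ is $BL\leftarrow BP\to BG$. On $\cX_\lambda$ the tangent complex of $\cX$ splits by weight as $T^-\oplus T^0\oplus T^+$. We define
\[
\Ind_\lambda=p_{\lambda*}q_\lambda^*:\IndCoh(\cX_\lambda)\to\IndCoh(\cX),\qquad
\Res_\lambda=\cD(T^-)^{-1}\otimes q_{\lambda*}p_\lambda^!:\IndCoh(\cX)\to\IndCoh(\cX_\lambda).
\]
Here $\cD(E)$ is the shifted determinant $\det(E)[-\rk E]$, in the form given in Section \ref{sec:linear}. So $\Res_\lambda$ is the right adjoint of $\Ind_\lambda$ up to an invertible factor. The factor is chosen so that $\Res_\lambda=q_{\lambda*}p_\lambda^*$ when $\cX$ is smooth.

A \emph{relative position} of two components $\lambda,\mu$ is a component $\cX_\rho$ of $\Grad^2(\cX)$ whose two gradings lie in $\cX_\lambda$ and $\cX_\mu$. We write $\Pi(\lambda,\mu)$ for the set of relative positions. Since $\cX_\rho$ is a component of both $\Grad(\cX_\lambda)$ and $\Grad(\cX_\mu)$, there are functors
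\[
\IndCoh(\cX_\lambda)\xrightarrow{\ \Res^\lambda_\rho\ }\IndCoh(\cX_\rho)\xrightarrow{\ \Ind^\mu_\rho\ }\IndCoh(\cX_\mu).
\]
On $\cX_\rho$ the complex $T$ has nine summands $T^{++},T^{+0},\dots,T^{--}$, according to the signs of the $\lambda$-weight and of the $\mu$-weight, in this order. The \emph{braiding complex} is
\[
R_\rho=\cD(T^{--})^{-1}\otimes\Sym\bigl(T^{--}[-1]\oplus (T^{++})^\vee\bigr)\in\QCoh(\cX_\rho).
\]

\begin{maintheorem}\label{thmA}
The functor $\Res_\mu\circ\Ind_\lambda$ has a filtration indexed by a total order on $\Pi(\lambda,\mu)$. This filtration is finite in case (a), and finite over each quasi-compact open substack of $\cX_\mu$ in case (b). Its graded piece $\Phi_\rho$ has a further exhaustive filtration with
\[
\gr\Phi_\rho\simeq \Ind^\mu_\rho\circ\,(R_\rho\otimes-)\circ\Res^\lambda_\rho .
\]
\end{maintheorem}

Induction preserves coherence, but restriction does not, and the second filtration is usually infinite. Both defects disappear when one looks at a single weight. Every object of $\IndCoh(\cX_\mu)$ is a direct sum of weight components $F_w$, $w\in\Z$.

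\begin{maintheorem}\label{thmB}
Let $\cU\subseteq\cX_\mu$ be a quasi-compact open substack.
\begin{enumerate}
\item For $F\in\Coh(\cX)$, the complex $(\Res_\mu F)_w|_\cU$ is coherent for all $w$ and is zero for $w\gg0$.
\item For $F\in\Coh(\cX_\lambda)$, the filtration of $(\Res_\mu\Ind_\lambda F)_w|_\cU$ given by Theorem \ref{thmA} has finitely many nonzero graded pieces, and they are coherent.
\end{enumerate}
Consequently, if $z$ records the $\mu$-weight, then in $K_0(\Coh(\cU))((z^{-1}))$ we have
\[
[\Res_\mu\Ind_\lambda F]=\sum_{\rho}\Ind^\mu_\rho\bigl([R_\rho]\cdot[\Res^\lambda_\rho F]\bigr).
\]
\end{maintheorem}

The class $[R_\rho]$ is the expansion in $z^{-1}$ of $e(T^{--})/e(T^{++})$, where $e(E)=\lambda_{-1}(E^\vee)$ is the $K$-theoretic Euler class.

For a regular function $f$ on a smooth stack $\cX$, with derived zero locus $\cX_0$, put $\mathrm{MF}(\cX,f)=\IndCoh(\cX_0)/\QCoh(\cX_0)$. This is the large singularity category, which is Orlov's model for matrix factorizations \cite{Or}.

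\begin{maincorollary}\label{corC}
Let $\cX$ be smooth and satisfy (a). Induction and restriction descend to the categories $\mathrm{MF}(-,f)$, and Theorem \ref{thmA} holds for them with the same complexes $R_\rho$.
\end{maincorollary}

Finally, let $\cM=\bigsqcup_\alpha\cM_\alpha$ be the derived stack of representations of a finite quiver, of modules over its derived preprojective algebra, or of coherent sheaves on a smooth projective curve or surface. The index $\alpha$ is a dimension vector or a Hilbert polynomial. Induction for two-step filtrations is the Hall product $m$; we list its arguments in the order (subobject, quotient). Restriction is a coproduct $\Delta$; we list its outputs in the order (quotient, subobject). For the universal pair $(E,E')$ on $\cM\times\cM$ put
\[
H=\RHom(E,E')[1],\qquad H'=\RHom(E',E)[1],\qquad R=\cD(H)^{-1}\otimes\Sym(H[-1]\oplus H'^\vee).
\]

\begin{maincorollary}\label{corD}
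The functor $\Delta\circ m:\IndCoh(\cM_\alpha\times\cM_\beta)\to\IndCoh(\cM_\gamma\times\cM_\delta)$ has an iterated filtration, as in Theorem \ref{thmA}, with associated graded
\[
\bigoplus\ (m\boxtimes m)\circ\sigma_{23}\circ(R_{23}\otimes-)\circ(\Delta\boxtimes\Delta).
\]
The sum is over decompositions $\alpha=\alpha_1+\alpha_2$, $\beta=\beta_1+\beta_2$ with $\alpha_1+\beta_1=\gamma$ and $\alpha_2+\beta_2=\delta$, and $\sigma_{23}$ exchanges the two middle factors.
\end{maincorollary}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the facts we use about ind-coherent sheaves. Section \ref{sec:towers} presents stacks of filtered points as towers of torsors. Section \ref{sec:steinberg} stratifies the Steinberg stack and proves Theorem \ref{thmA}. Section \ref{sec:finite} proves Theorem \ref{thmB}. Section \ref{sec:apps} proves the corollaries and shows that the filtration need not split.

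\subsection{Related work}
Bu and Hennecart \cite{BH} prove a Mackey formula on smooth stacks with good or adequate moduli spaces, for constructible sheaves, $D$-modules and similar theories. There the twist is a Tate twist. In their introduction they pose the problem of a Mackey formula for coherent sheaves on smooth and quasi-smooth stacks, and point out that it would categorify the bialgebra property of $K$-theoretic Hall algebras. Theorem \ref{thmA} and Corollary \ref{corD} solve this problem in characteristic zero. We do not treat positive characteristic, or higher coherences between the filtrations.

We obtain the first filtration by stratifying a Steinberg stack. This technique was used for adjoint equivariant $D$-modules by Gunningham \cite{Gu1,Gu2}, who also showed that the resulting filtration does not split in the derived category. It was extended to smooth stacks in \cite{BH}, and case (a) of Proposition \ref{prop:strat} adapts their stratification to singular stacks. Coherent sheaves also see the derived neighbourhood of a stratum and the functions along it. These two contributions are the two summands inside $R_\rho$. To control them we use the infinitesimal neighbourhoods of Gaitsgory and Rozenblyum \cite{GR} and weight arguments that come from Halpern-Leistner's theory of $\Theta$-strata \cite{HL1,HL2}.

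Some special cases and consequences were known. A formula of this type for stacks of $L$-parameters is due to Hansen and Mann \cite[Theorem 3.6.3]{HM}, which we cite after \cite{BH}. Bialgebra identities for $K$-theoretic Hall algebras of quivers with potential, extending Green's formula \cite{Gr}, appear in work of P\u{a}durariu \cite{Pa} and Liu \cite{Li}. The categorified Hall product for surfaces is due to Porta and Sala \cite{PS}. The functors $\Ind_\lambda$ also give the semiorthogonal decompositions of Bu, P\u{a}durariu and Toda \cite{BPT}.

\subsection{Example: $SL_2$}
Take $\cX=BSL_2$ and $\lambda=\mu$ the positive coroot. Write $k_m$ for the character of weight $m$ of the torus. Then $\Ind k_m=R\Gamma(\mathbb P^1,\cO(-m))$ and $\Res=H^*(\mathfrak n,-)$. The relative positions are the two Bruhat cells, and Theorem \ref{thmA} gives
\[
\Phi_{\mathrm{open}}(k_m)=k_{-m},\qquad
\gr\Phi_{\mathrm{closed}}(k_m)=\bigoplus_{n\ge0}k_{m-2-2n}[-1]\ \oplus\ \bigoplus_{n\ge1}k_{m-2-2n}[-2].
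\]
For $m\le0$ the terms with $n\geq1$ cancel in pairs. What remains is Kostant's formula $k_{-m}\oplus k_{m-2}[-1]$. For $m=1$ the induction is zero, so the two cells also cancel against each other.

\subsection{Notation and conventions}
Stacks are derived, algebraic, locally almost of finite type over $k$, and have affine diagonal. Functors and fibre products are derived, and degrees are cohomological. The coordinate on $\Theta$ has weight $-1$. A dot in a superscript, as in $T^{+\bullet}$, means that the corresponding weight is unrestricted.

\section{Preliminaries}\label{sec:prelim}

\subsection{Filtrations}
An \emph{exhaustive filtration} of an object $K$ of a presentable stable $\infty$-category is a diagram $(K_i)_{i\le\kappa}$, indexed by ordinals and continuous at limit ordinals, with $K_0=0$ and $K_\kappa=K$. We put $\gr K=\bigoplus_{i<\kappa} K_{i+1}/K_i$. Continuous exact functors preserve such filtrations. Filtrations of the pieces $K_{i+1}/K_i$ can be pulled back to refine the filtration of $K$. Filtrations of functors are taken in the category of continuous exact functors.

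\subsection{Ind-coherent sheaves}
We use the following standard facts; see \cite{Ga}, \cite{DG}, \cite[\S2.2]{AG} and \cite{GR}.
\begin{enumerate}
\item[(I1)] Every morphism $f$ has a pullback $f^!$. If $f$ is quasi-compact, it has a continuous pushforward $f_*$, which satisfies base change against $!$-pullback and the projection formula for the action of $\QCoh$. On bounded below objects $f_*$ is the quasi-coherent pushforward, and locally on the target it has finite cohomological dimension. If $f$ is proper and representable, then $f_*$ preserves coherence and is left adjoint to $f^!$.
\item[(I2)] If $f$ is quasi-smooth, then $f^*$ is defined on $\IndCoh$ and preserves coherence, and $f^!\simeq\omega_f\otimes f^*$. Here $\omega_f$ is a shifted line bundle, compatible with base change and composition. If $f$ is also quasi-compact, then $f_*(P\otimes f^*F)\simeq f_*P\otimes F$ for $P$ in $\QCoh$ and $F$ in $\IndCoh$.
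\item[(I3)] Let $j:\cY\to\cS$ be a closed immersion on classical truncations, with perfect normal complex $N=T_{\cY/\cS}[1]$. The functor of sections with support in $|\cY|$ has an exhaustive filtration with graded pieces $j_*(\Sym^nN\otimes j^!(-))$, $n\geq0$. This is the filtration by infinitesimal neighbourhoods \cite[Vol.~II, Ch.~9, \S5]{GR}, applied to the formal completion of $\cS$ along $\cY$.
\end{enumerate}

\subsection{Linear stacks}\label{sec:linear}
Let $E$ be a perfect complex of Tor-amplitude $[-1,1]$ on a stack $\cB$. The stack $\V(E)$ of sections of $E$ is quasi-smooth over $\cB$. We define $\cD(E)$ to be the inverse of the restriction of $\omega_{\V(E)/\cB}$ to the zero section. It commutes with pullback and takes direct sums to tensor products. Over a classical base it is $\det(E)[-\rk E]$.

By a \emph{torsor under $\V(E)$} we mean the stack of null-homotopies of a map $o:\cO_\cB\to E[1]$. It may have empty fibres.

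\begin{lemma}\label{lem:torsor}
A torsor $r:\cY\to\cB$ under $\V(E)$ is quasi-compact and quasi-smooth, and $r_*\cO_\cY$ has an exhaustive filtration with graded pieces $\Sym^n(E^\vee)$, $n\ge0$.
\end{lemma}

\begin{proof}
Let $\widetilde E$ be the fibre of $o$, so that there is a triangle $E\to\widetilde E\to\cO$. Then $\cY$ is the fibre of $\V(\widetilde E)\to\A^1_\cB$ over $1$, and its relative tangent complex is $r^*E$.

Locally on $\cB$ there is a triangle $E'\to\widetilde E\to U[1]$, with $U$ a vector bundle and $E'$ of amplitude $[0,1]$. So $\V(\widetilde E)$ is the quotient of the relatively affine scheme $\Spec\Sym(E'^\vee)$ by the translation action of $U$, and it is quasi-compact over $\cB$. In characteristic zero the cohomology of a vector group is that of its Lie algebra. The Chevalley--Eilenberg complex of this action is $\Sym(\widetilde E^\vee)$. Hence the canonical map from $\Sym(\widetilde E^\vee)$ to the pushforward of $\cO_{\V(\widetilde E)}$ is an isomorphism.

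Let $t:\cO\to\widetilde E^\vee$ be the dual of the projection. By base change,
\[
r_*\cO_\cY\simeq\Sym(\widetilde E^\vee)/(t-1)\simeq\operatorname{colim}\bigl(\cO\xrightarrow{t}\widetilde E^\vee\xrightarrow{t}\Sym^2\widetilde E^\vee\xrightarrow{t}\cdots\bigr).
\]
The successive cofibres are the $\Sym^n(E^\vee)$.
\end{proof}

\section{Filtered points as towers of torsors}\label{sec:towers}

In this section $\cX$ is any quasi-smooth stack. We fix a component $Z$ of $\Grad^n(\cX)$ on which $T=\bigoplus_{\chi\in\Z^n}T_\chi$ has finitely many nonzero weight spaces.

Let $\fm=(x_1,\dots,x_n)\subset k[x_1,\dots,x_n]$. For a monomial ideal $I\subseteq\fm$, put
\[
C_I=\Spec(k[x_1,\dots,x_n]/I)/\Gm^n,\qquad \cY_I=\Map(C_I,\cX)\times_{\Grad^n(\cX)}Z .
\]
These mapping stacks are algebraic, and their tangent complexes are the global sections over $C_I$ of the pullback of $T$ \cite{HLP}. The inclusion of the origin gives $\pi:\cY_I\to Z$. The projection $C_I\to B\Gm^n$ gives a section $s:Z\to\cY_I$. The monomial $x^\chi$ has weight $-\chi$, so
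\begin{equation}\label{eq:tangent}
s^*T_{\cY_I}\simeq\bigoplus_{\chi\ge0,\ x^\chi\notin I}T_\chi .
\end{equation}
In particular $Z=\cY_\fm$ is quasi-smooth.

\subsection{The weight filtration}

\begin{lemma}\label{lem:weights}
Let $P$ be a perfect complex on $\cY_I$ such that $s^*P$ has finitely many weights. Then $P$ has a finite filtration whose graded pieces are the $\pi^*(s^*P)_\chi$. In particular, $P\simeq\pi^*s^*P$ if $P$ is a shifted line bundle.
\end{lemma}

\begin{proof}
The multiplication $\Theta^n\times C_I\to C_I$ induces a map $\Theta^n\times\cY_I\to\cY_I$. Over the open point of $\Theta^n$ it is the identity. Over $B\Gm^n$ it is the composite of $\pi$, the action of $B\Gm^n$ on $Z$, and $s$.

The pullback of $P$ to $\Theta^n\times\cY_I$ is a diagram $(P^\chi)_{\chi\in\Z^n}$ with maps $P^{\chi+e_i}\to P^\chi$. Its colimit is $P$, and the total cofibre of the unit cube ending at $P^\chi$ is $\pi^*(s^*P)_\chi$. By perfectness, locally on $\cY_I$ we have $P^\chi=0$ as soon as one coordinate of $\chi$ is large. Filtering by one coordinate after another gives the result. A shifted line bundle on $Z$ has a single weight, since $Z$ is connected.
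\end{proof}

\subsection{The towers}

\begin{proposition}\label{prop:tower}
Let $I'\subseteq I\subseteq\fm$ be monomial ideals, let $r:\cY_{I'}\to\cY_I$ be the restriction map, and put $E=\bigoplus_{x^\chi\in I\setminus I'}T_\chi$.
\begin{enumerate}
\item The map $r$ is a finite composite of torsors, one under $\V(\pi^*T_\chi)$ for each nonzero summand $T_\chi$ of $E$. In particular it is quasi-compact and quasi-smooth.
\item We have $\omega_r\simeq\pi^*\cD(E)^{-1}$.
\item The functor $r_*r^!$ has an exhaustive filtration whose associated graded is the tensor product with $\pi^*\bigl(\cD(E)^{-1}\otimes\Sym(E^\vee)\bigr)$. The graded pieces correspond to the summands $\bigotimes_\chi\Sym^{n_\chi}(T_\chi^\vee)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose first that $J=I/I'$ is spanned by one monomial $x^\chi$. Then $C_I\to C_{I'}$ is a square-zero extension by a sheaf of weight $-\chi$ at the origin. Let $S$ be affine and let $f:S\times C_I\to\cX$ be a point of $\cY_I$. Extensions of $f$ to $S\times C_{I'}$ are null-homotopies of the obstruction map $f^*L_\cX\to \cO_S\boxtimes J[1]$. This map is a section of $\pi^*T_\chi[1]$ over $S$, and it is functorial in $(S,f)$. So $r$ is a torsor under $\V(\pi^*T_\chi)$. It is an isomorphism if $T_\chi=0$.

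Next we show that $\cY_I\to\cY_{I+\fm^N}$ is an isomorphism when $N$ exceeds the total degree of every weight of $T$. It is \'etale by \eqref{eq:tangent} and Lemma \ref{lem:weights}. Let $S$ be a classical affine scheme of finite type. The stack $S\times C_I$ is coherently complete along $S\times B\Gm^n$ \cite[Theorem 1.6]{AHR2}. So Tannaka duality \cite{HR} gives
\[
\cY_I(S)=\lim_{N'}\cY_{I+\fm^{N'}}(S).
\]
By the previous paragraph this tower is constant for $N'\geq N$. Thus the map is an isomorphism on classical truncations, and hence an isomorphism.

We may therefore assume that $\fm^N\subseteq I'$. A monomial of least degree in $I\setminus I'$ is a minimal generator of $I$, so deleting it leaves a monomial ideal. After finitely many such deletions we reach $I'$.

(2) By Lemma \ref{lem:weights} it suffices to restrict to $Z$. Over $Z$ each torsor in the tower has the section $s$, so it is $\V(T_\chi)$ with its zero section. Now use the definition of $\cD$.

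(3) For a single torsor, (I2) and (2) give $r_*r^!F\simeq\pi^*\cD(T_\chi)^{-1}\otimes r_*\cO\otimes F$, and Lemma \ref{lem:torsor} applies. All the coefficients that appear are pulled back from $Z$. So the projection formula lets us repeat the argument down the tower.
\end{proof}

With $n=1$, $I'=0$ and $I=\fm$, this shows that $q_\lambda$ is quasi-compact and quasi-smooth, and that $\omega_{q_\lambda}\simeq q_\lambda^*\cD(T^+)^{-1}$.

\begin{lemma}\label{lem:axes}
For $n=2$ and coordinates $x,y$, the map $\cY_{(xy)}\to\cY_{(x)}\times_Z\cY_{(y)}$ is an isomorphism.
\end{lemma}

\begin{proof}
The sets of monomials in $(y)\setminus(xy)$ and in $\fm\setminus(x)$ are both $\{y^b:b\ge1\}$. Restriction to $x=0$ maps the tower for $\cY_{(xy)}\to\cY_{(y)}$ to the tower for $\cY_{(x)}\to Z$, compatibly with the obstruction maps. At each level we get a map of torsors under the same linear stack, so each square is cartesian.
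\end{proof}

\section{The Steinberg stack and the Mackey filtration}\label{sec:steinberg}

We return to the assumptions of Section \ref{sec:main}. The \emph{Steinberg stack} is $\cS=\cX_\lambda^+\times_\cX\cX_\mu^+$. It has projections $b:\cS\to\cX_\lambda$ and $a:\cS\to\cX_\mu$. For $\rho\in\Pi(\lambda,\mu)$, let $Y_\rho$ be the preimage of $\cX_\rho$ in $\Filt^2(\cX)$. Restriction to $\Theta\times\{1\}$ and to $\{1\}\times\Theta$ defines a map $j_\rho:Y_\rho\to\cS$.

\subsection{The stratification}
A \emph{norm on graded points} \cite{HL1} is a locally constant function on $\Grad(\cX)$ that restricts to a positive definite quadratic form on the cocharacter lattice of every torus in every automorphism group.

\begin{proposition}\label{prop:strat}
\leavevmode
\begin{enumerate}
\item For $\cX$ and for every $\cX_\lambda$, the maps $p$ are representable and proper, and the tangent complex has finitely many weights on each component of $\Grad$ and $\Grad^2$.
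\item On classical truncations the $j_\rho$ are locally closed immersions, and their images partition $\cS$. Only finitely many of them meet the preimage of a given quasi-compact open substack of $\cX_\mu$. In case (a), $\Pi(\lambda,\mu)$ is finite.
\item There is a total order on $\Pi(\lambda,\mu)$ such that $\bigcup_{\sigma\le\rho}|Y_\sigma|$ is closed for every $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
The finiteness of weights will follow from quasi-compactness in case (a) and from the explicit form of $T$ in case (b). All other statements depend only on classical truncations, so we work with these.

\emph{Case (a).} Let $M$ be the good moduli space. A map from $S\times\Theta^n$ or $S\times B\Gm^n$ to an algebraic space factors uniquely through $S$. Hence all our stacks commute with \'etale base change on $M$. By \cite[Theorem 4.12]{AHR1}, each closed point of $M$ has an \'etale neighbourhood over which $\cX=X/G$. Here $X$ is affine, $G$ is reductive and possibly disconnected, and there is a fixed point $x_0\in X$ over the given point.

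Fix a maximal torus of $G$, with cocharacter lattice $\Lambda$ and Weyl group $W$. By \cite[Theorem 1.4.8]{HL1},
\[
\Filt(X/G)=\bigsqcup_{\nu\in\Lambda/W}X^{\nu+}/P_\nu,\qquad
\Filt^2(X/G)=\bigsqcup_{(\nu,\nu')\in\Lambda^2/W}(X^{\nu+}\cap X^{\nu'+})/(P_\nu\cap P_{\nu'}).
\]
The attractor $X^{\nu+}$ is the closed subscheme cut out by the functions of positive $\nu$-weight.

Only finitely many closed subsets of $X$ are fixed loci of subtori. So a given value of the norm occurs for only finitely many $\nu$. It follows that the components of $\Grad$ and $\Grad^2$ are quasi-compact, and that $\Pi(\lambda,\mu)$ is finite. The map $G\times^{P_\nu}X^{\nu+}\to X$ is proper, and $\cX_\lambda$ has local models of the same form as $\cX$. This proves (1).

Locally $\cS$ is a union of components of the stacks $X^{\nu+}/P_\nu\times_{X/G}X^{\nu'+}/P_{\nu'}$. Such a stack maps to $P_\nu\backslash G/P_{\nu'}$. The preimage of the double coset of $w\in W$ is the piece of $\Filt^2(X/G)$ indexed by $(\nu,w\nu')$. So by the Bruhat decomposition, $\bigsqcup_\rho Y_\rho\to\cS$ is locally on $M$ a finite partition into locally closed substacks.

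Let $c(\rho)$ be the inner product of the two gradings on $\cX_\rho$, with respect to the norm. We regard $c$ as a constructible function on $\cS$. Let $u$ be a $k$-point of $\cS$, let $u'$ be a generization of $u$, and use the chart centred at the image of $u$ in $M$. We claim that
\begin{equation}\label{eq:semi}
c(u')\le c(u),\quad\text{with equality only if $u$ and $u'$ lie over the same double coset.}
\end{equation}

Suppose that $u'$ lies over the double coset of $w$. Its associated graded is a point of the fixed locus $X^H$ of the torus $H$ generated by $\nu$ and $w\nu'$. By Luna's theorem \cite{Lu}, the map $X^H\git Z_G(H)^\circ\to X\git G$ is finite, and closed $Z_G(H)^\circ$-orbits in $X^H$ lie in closed $G$-orbits. The image of $u'$ in $X\git G$ specializes to the image of $x_0$. So the connected component of $X^H$ containing our point also contains $x_0$. Hence $c(u')=\langle\nu,w\nu'\rangle$, for the $W$-invariant inner product on $\Lambda$ given by the norm at $x_0$. The same argument applies to $u$.

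It remains to see that $\langle\nu,w\nu'\rangle$ strictly increases on passing to a double coset in the boundary. Translating by a representative of a component of $G$, we may assume that $G$ is connected. We may also assume that $\nu$ and $\nu'$ are dominant. The Bruhat order is generated by relations $v<s_\beta v$, with $\beta$ and $v^{-1}\beta$ positive roots. For such a relation,
\[
\langle\nu,v\nu'\rangle-\langle\nu,s_\beta v\nu'\rangle=\beta(v\nu')\,\langle\nu,\beta^\vee\rangle\ge0 .
\]
Equality means that $s_\beta$ fixes $v\nu'$ or $\nu$, and then the two double cosets agree. This proves \eqref{eq:semi}.

By \eqref{eq:semi}, near any $k$-point of its image $j_\rho$ coincides with a single locally closed piece of the local partition. So $j_\rho$ is an immersion. Order $\Pi(\lambda,\mu)$ by decreasing $c$, breaking ties arbitrarily. The sets in (3) are constructible, and by \eqref{eq:semi} they contain every $k$-point of their closures. So they are closed.

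\emph{Case (b).} By the Rees construction, a point of $\Filt(\cX)$ is a sheaf with a finite decreasing filtration whose graded pieces are flat over the base. On a component, the Hilbert polynomials of the graded pieces are fixed. So $p$ is open and closed in a relative flag Quot scheme, and is proper. Since $T=\RHom(E,E)[1]$, its weights are differences of the finitely many degrees that occur. The stack $\cX_\lambda$ is open and closed in a finite product of copies of $\cX$. This proves (1).

Consider a point $(E,F^\bullet,G^\bullet)$ of $\cS$ over a base $B$. We claim that it lifts to $\Filt^2(\cX)$ if and only if all the sheaves $E/(F^i+G^l)$ are $B$-flat, and that the lift is then unique.

A lift is a bigraded sheaf $\bigoplus E^{i,l}$ that is flat over $B\times\A^2$. The coordinates $x,y$ form a regular sequence on it, which forces $E^{i,l}=F^i\cap G^l$. The sheaf $E/(F^i+G^l)$ is then an iterated extension of the $B$-flat graded pieces at the origin.

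Conversely, if the quotients are flat, then the sheaves $F^i\cap G^l$ are flat and commute with base change. Over a field, $x,y$ is a regular sequence on $\bigoplus F^i\cap G^l$. So this module is flat over $B\times\A^2$ by the fibrewise criterion, and the claim follows.

Thus $\bigsqcup Y_\rho\to\cS$ is the simultaneous flattening stratification of finitely many coherent sheaves \cite[Lecture 8]{Mu}, with each stratum divided into open and closed parts. The map $a$ is quasi-compact, by (1) and Proposition \ref{prop:tower}. This gives (2).

The fibrewise Hilbert polynomial of each $E/(F^i+G^l)$ is upper semicontinuous. Let $c$ be the sum of these polynomials, over a finite range of $(i,l)$ containing all jumps. On a level set of $c$ each summand is locally constant. So ordering by decreasing $c$ gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Base change and (I2) give
\[
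\Res_\mu\Ind_\lambda F\simeq a_*(\cL\otimes b^!F).
\]
Here $\cL$ is the tensor product of the pullbacks to $\cS$ of $\cD(T^+)$ from $\cX_\lambda$ and of $\cD(T^-)^{-1}$ from $\cX_\mu$.

\emph{Step 1: supports.} Filter $\cL\otimes b^!F$ by its sections with support in the closed sets of Proposition \ref{prop:strat}(3), and apply $a_*$. This is the first filtration of the theorem. Its piece $\Phi_\rho(F)$ is computed as follows: restrict $\cL\otimes b^!F$ to the open complement of the earlier strata, take sections with support in $|Y_\rho|$, and push forward to $\cX_\mu$.

Fix $\rho$ and write $j=j_\rho$. We use Section \ref{sec:towers} with $Z=\cX_\rho$. The coordinate $x$ belongs to $\lambda$ and $y$ to $\mu$, so that $Y_\rho=\cY_{(0)}$.

\emph{Step 2: the normal complex.} By \eqref{eq:tangent}, $s^*T_{Y_\rho}=T^{\ge0,\ge0}$. On the other hand,
\[
s^*j^*T_\cS\simeq\operatorname{fib}\bigl(T^{\ge0,\bullet}\oplus T^{\bullet,\ge0}\to T\bigr)\simeq T^{\ge0,\ge0}\oplus T^{--}[-1].
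\]
So the normal complex $N=T_{Y_\rho/\cS}[1]$ satisfies $s^*N\simeq T^{--}[-1]$. By Lemma \ref{lem:weights}, $\Sym^nN$ has a finite filtration with associated graded $\pi^*\Sym^n(T^{--}[-1])$. The same lemma gives $j^*\cL\simeq\pi^*\cL_\rho$, where
\[
\cL_\rho=\cD(T^{+\bullet})\otimes\cD(T^{\bullet-})^{-1}\simeq\cD(T^{++})\otimes\cD(T^{+0})\otimes\cD(T^{0-})^{-1}\otimes\cD(T^{--})^{-1}.
\]
For $P\in\QCoh(Z)$, put $\Psi_P(F)=(aj)_*(\pi^*P\otimes(bj)^!F)$. By (I3), $\Phi_\rho$ has an exhaustive filtration whose graded pieces are the functors $\Psi_P$, with $P$ running through the weight components of $\cL_\rho\otimes\Sym^n(T^{--}[-1])$ for $n\geq0$.

\emph{Step 3: the stratum.} The stack $\cY_{(x)}$ is the part of $\Filt(\cX_\lambda)$ lying over $Z$. The stack $\cY_{(y)}$ is the part of $\Filt(\cX_\mu)$ lying over $Z$. Write their structure maps as
\[
\cX_\lambda\xleftarrow{p'}\cY_{(x)}\xrightarrow{q'}Z\xleftarrow{q''}\cY_{(y)}\xrightarrow{p''}\cX_\mu .
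\]
Let $\beta'$ and $\beta''$ be the projections from $\cY_{(xy)}$ to $\cY_{(x)}$ and $\cY_{(y)}$, and let $r:Y_\rho\to\cY_{(xy)}$ be restriction. Then $bj=p'\beta'r$ and $aj=p''\beta''r$. Therefore
\[
\Psi_P(F)\simeq p''_*\beta''_*\,r_*r^!\,(\pi^*P\otimes\beta'^!p'^!F).
\]
The monomials in $(xy)$ are those with both exponents positive. So Proposition \ref{prop:tower}(3) applies to $r$ with $E=T^{++}$. Put $P'=P\otimes\cD(T^{++})^{-1}\otimes\Sym((T^{++})^\vee)$. We obtain an exhaustive filtration of $\Psi_P$ with
\[
\gr\Psi_P(F)\simeq p''_*\beta''_*(\pi^*P'\otimes\beta'^!p'^!F)\simeq p''_*q''^!(P'\otimes q'_*p'^!F).
\]
The second isomorphism is base change in the cartesian square of Lemma \ref{lem:axes}, together with the projection formula.

\emph{Step 4: the line bundles.} By Proposition \ref{prop:tower}(2) and the definitions,
\[
p''_*q''^!\simeq\Ind^\mu_\rho\circ(\cD(T^{+0})^{-1}\otimes-),\qquad q'_*p'^!\simeq\cD(T^{0-})\otimes\Res^\lambda_\rho .
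\]
These two factors and the factor $\cD(T^{++})^{-1}$ of $P'$ cancel the first three factors of $\cL_\rho$. Summing over the pieces of Step 2 leaves the coefficient
\[
\cD(T^{--})^{-1}\otimes\Sym(T^{--}[-1])\otimes\Sym((T^{++})^\vee)=R_\rho .
\]
This proves Theorem \ref{thmA}.\qed

\begin{remark}\label{rem:general}
The assumptions (a) and (b) entered only through Proposition \ref{prop:strat}. So Theorem \ref{thmA} holds for any quasi-smooth stack for which that proposition holds. The same proof also allows $\lambda,\mu,\rho$ to stand for unions of components, provided the proposition holds for these unions.
\end{remark}

\section{Finiteness in each weight}\label{sec:finite}

\subsection{Proof of Theorem \ref{thmB}(1)}
The argument applies to any quasi-smooth stack with finitely many weights on $\cX_\mu$. It therefore also applies to the functors $\Res^\lambda_\rho$. The statement is local on $\cX_\mu$, and twisting by shifted line bundles does not affect it. Put $K=p_\mu^!F$.

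\emph{Step 1: a chart.} A $k$-point of $\cX_\mu$ is a point of $\cX$ with a cocharacter of its automorphism group. Apply \cite[Theorem 1.2]{AHR1} to the image of this cocharacter. We get an affine $\Gm$-scheme $X_\cl$ and a smooth representable map $X_\cl/\Gm\to\cX_\cl\times B\Gm$, with a fixed point that induces the given point of $\cX_\mu$.

This map lifts to a smooth map $X/\Gm\to\cX\times B\Gm$. Indeed, the obstructions along the Postnikov tower of $\cX$ lie in higher cohomology groups of quasi-coherent sheaves on $X_\cl/\Gm$, and these groups vanish.

The derived scheme $X=\Spec A$ is quasi-smooth. Embed it equivariantly in a representation. Near the fixed point, choose a homogeneous basis of the conormal bundle and lift it to equations. After inverting a function $g$ of weight zero, we obtain
\[
A=k[u_i][g^{-1}][\epsilon_l],\qquad d\epsilon_l=f_l\in k[u_i][g^{-1}],
\]
with homogeneous generators $u_i$ of degree $0$ and $\epsilon_l$ of degree $-1$. The derived attractor $X^+=\Spec A^+$ is obtained by setting the generators of positive weight to zero. The derived fixed locus $X^0=\Spec A^0$ is obtained by setting all generators of nonzero weight to zero. After shrinking, we have smooth maps $X^+\to\cX_\mu^+$ and $X^0\to\cX_\mu$.

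\emph{Step 2: the weights of $K$.} Up to a shifted line bundle, the restriction of $K$ to $X^+$ is $\RHom_A(A^+,F|_X)$. Let $A'$ be the quotient of $A$ by the $u_i$ of positive weight. It is a finite Koszul complex over $A$, so $F'=\RHom_A(A',F|_X)$ is coherent over $A'$.

The remaining $u_i$ have weight at most zero. So every $f_l$ of positive weight vanishes in $A'$. Thus $A'=A^+\otimes\Sym(V[1])$, where $V$ is a finite-dimensional space of strictly positive weights. The Koszul resolution of $k$ over $\Sym(V[1])$ shows that $\RHom_{A'}(A^+,F')$ is the totalization of the complexes
\[
\Sym^n(V^\vee)\otimes F'[-2n],\qquad n\ge0.
\]
The cohomology of $F'$ is bounded and is finitely generated over the non-positively graded ring $H^0(A^+)$. So its weights are bounded above. It follows that $K|_{X^+}$ is bounded below and has coherent cohomology, and that there is a constant $C$ such that
\begin{equation}\label{eq:bound}
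\text{all weights of }H^m(K)|_{X^+}\text{ are at most }C-m/2 .
\end{equation}

\emph{Step 3: pushing forward.} Put $\cY=\cX^+_\mu\times_{\cX_\mu}X^0$. The map $X^+\to\cY$ is smooth. Its image is open and $\Gm$-stable and contains the section $X^0$. The action used in Lemma \ref{lem:weights} contracts $\cY$ to this section, so the map is surjective.

Let $X_n$ be the $(n+1)$-fold fibre power of $X$ over $\cX$. It is an affine derived scheme with the diagonal $\Gm$-action. Mapping stacks commute with fibre products. So the $n$-th term of the \v{C}ech nerve of $X^+\to\cY$ is
\[
X_n^+\times_{X_n^0}X^0=\Spec B_n ,
\]
where $X^0\to X^0_n$ is the diagonal. The ring $H^0(B_n)$ is finitely generated and non-positively graded, and its weight zero part is $H^0(A^0)$.

The space of sections of $H^m(K)$ on $\Spec B_n$ is obtained from its sections on $X^+$ by flat base change. So it satisfies the bound \eqref{eq:bound}, and each of its weight spaces is finitely generated over $H^0(A^0)$. By descent, the same two properties hold for every $R^iq_{\mu*}H^m(K)$ restricted to $X^0$.

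These sheaves vanish for $i$ outside a bounded range, by (I1). In a fixed weight $w$, only finitely many $m$ contribute, by \eqref{eq:bound}. For $w\gg0$ none do. The spectral sequence $R^iq_{\mu*}H^m(K)\Rightarrow H^{i+m}(q_{\mu*}K)$ finishes the proof.\qed

\subsection{Proof of Theorem \ref{thmB}(2)}
Only finitely many $\rho$ contribute over $\cU$, so fix one. The graded pieces constructed in Section \ref{sec:steinberg} have the form $\Ind^\mu_\rho(P\otimes\Res^\lambda_\rho F)$, where $P$ runs through perfect summands of $R_\rho$ that are homogeneous for the $\mu$-weight. Both $T^{--}$ and $(T^{++})^\vee$ have strictly negative $\mu$-weights. So only finitely many of the $P$ have $\mu$-weight above any given bound.

Since $p''$ is proper, the restriction of such a piece to $\cU$ depends only on $\Res^\lambda_\rho F$ over a quasi-compact open substack of $\cX_\rho$. There, by part (1), its $\mu$-weights are bounded above and its weight components are coherent. The functor $\Ind^\mu_\rho$ preserves coherence and $\mu$-weights. This proves (2), and the identity in $K$-theory follows by additivity.\qed

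\section{Applications and non-splitting}\label{sec:apps}

\subsection{Proof of Corollary \ref{corC}}
Maps from $\Theta^n$ or $B\Gm^n$ to $\A^1$ are constant. So all the stacks and morphisms attached to $\cX_0$ are obtained from those of $\cX$ by base change along $\{0\}\to\A^1$. In particular, Proposition \ref{prop:strat} holds for the pulled-back strata. The parts of nonzero weight of the tangent complex are pulled back from $\cX$, so the complexes $R_\rho$ are as well. By Remark \ref{rem:general}, Theorem \ref{thmA} holds for $\cX_0$ with the same indexing set.

For $\cX$, the maps $p$ are representable morphisms between smooth stacks. So for $\cX_0$ both $p$ and $q$ are quasi-smooth. By (I2), pullback and pushforward along such maps preserve the subcategory $\QCoh\subseteq\IndCoh$, which is the image of $P\mapsto P\otimes\cO$. Hence every graded piece in Theorem \ref{thmA} preserves this subcategory. The subcategory is closed under extensions and colimits, so every step of the filtration preserves it too. The whole filtration therefore descends to the quotient categories.\qed

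\subsection{Proof of Corollary \ref{corD}}
Give the subobject weight $1$ and the quotient weight $0$, for both $\lambda$ and $\mu$. A bigraded point is then a quadruple $(E_{10},E_{11},E_{00},E_{01})$, where the subscripts are the $\lambda$-weight and the $\mu$-weight. Group the components by the classes $(\alpha_1,\alpha_2,\beta_1,\beta_2)$ of these four objects. The function $c$ in the proof of Proposition \ref{prop:strat} is constant on each group (for quivers, use the standard norm). So Remark \ref{rem:general} applies.

With our ordering conventions, $\Res^\lambda_\rho=\Delta\boxtimes\Delta$ and $\Ind^\mu_\rho=(m\boxtimes m)\circ\sigma_{23}$. Since $T=\RHom(E,E)[1]$, we have
\[
T^{--}=\RHom(E_{11},E_{00})[1],\qquad T^{++}=\RHom(E_{00},E_{11})[1].
\]
Thus $R_\rho=R_{23}$, and the corollary follows from Theorem \ref{thmA}.\qed

\subsection{Non-splitting}
The filtration by relative positions cannot in general be replaced by a direct sum.

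\begin{proposition}
Let $G$ be a non-abelian connected reductive group, let $\cX=BG$, and let $\lambda=\mu$ be a regular cocharacter. Then $\Res_\lambda\Ind_\lambda$ is not isomorphic to $\bigoplus_\rho\Phi_\rho$.
\end{proposition}

\begin{proof}
For the open Bruhat cell we have $T^{++}=T^{--}=0$. So $\Phi_{\mathrm{open}}$ sends a character $k_\nu$ of the torus to $k_{w_0\nu}$, placed in degree $0$. Choose $\nu$ such that the associated line bundle on $G/B$ has no nonzero sections. Then $\Ind_\lambda k_\nu$ lies in strictly positive degrees. So does its $\mathfrak n$-cohomology $\Res_\lambda\Ind_\lambda k_\nu$, which therefore cannot have $k_{w_0\nu}$ as a summand in degree $0$.
\end{proof}

\begin{thebibliography}{AHR2}

\bibitem[AHR1]{AHR1} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem[AHR2]{AHR2} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

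\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. \textbf{21} (2015).

\bibitem[BH]{BH} C.~Bu and L.~Hennecart, \emph{Mackey formulas for smooth stacks}, arXiv:2610.29970.

\bibitem[BPT]{BPT} C.~Bu, T.~P\u{a}durariu and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013).

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. \textbf{13} (2013).

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry}, Vols.~I and II, Amer. Math. Soc., 2017.

\bibitem[Gr]{Gr} J.~A.~Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995).

\bibitem[Gu1]{Gu1} S.~Gunningham, \emph{Generalized Springer theory for $D$-modules on a reductive Lie algebra}, Selecta Math. \textbf{24} (2018).

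\bibitem[Gu2]{Gu2} S.~Gunningham, \emph{A derived decomposition for equivariant $D$-modules}, arXiv preprint, 2017.

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019).

\bibitem[HL1]{HL1} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[HL2]{HL2} D.~Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[HLP]{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. \textbf{159} (2023).

\bibitem[HM]{HM} D.~Hansen and L.~Mann, preprint on the categorical local Langlands correspondence, as cited in \cite{BH}.

\bibitem[Li]{Li} H.~Liu, \emph{Multiplicative vertex algebras and quantum loop algebras}, arXiv preprint, 2022.

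\bibitem[Lu]{Lu} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975).

\bibitem[Mu]{Mu} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Princeton Univ. Press, 1966.

\bibitem[Or]{Or} D.~Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. \textbf{353} (2012).

\bibitem[Pa]{Pa} T.~P\u{a}durariu, \emph{$K$-theoretic Hall algebras of quivers with potential as Hopf algebras}, arXiv preprint, 2021.

\bibitem[PS]{PS} M.~Porta and F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. \textbf{25} (2023).

\end{thebibliography}

\end{document}
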